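\documentclass[10pt,a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\et}{\text{\rm\'et}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
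\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sat}{Sat}

\begin{document}

\title[Kummer-faithfulness and freeness of Mordell--Weil groups]{Kummer-faithfulness and freeness of Mordell--Weil groups over large algebraic extensions of finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen three theorems of Asayama and Taguchi on semiabelian varieties over large algebraic extensions. Their construction by division points gives a highly Kummer-faithful field over every finitely generated field of characteristic zero, even when it is iterated. For an infinite finitely generated field $K$, the fixed field $\Kb(\sigma)$ of almost every finite tuple of automorphisms is Kummer-faithful; this proves a conjecture of Asayama. For a single automorphism, we determine exactly which Mordell--Weil groups over the maximal Galois subextension $\Kb[\sigma]$ are free modulo torsion. Freeness holds for all abelian varieties if $K=\Q$, fails for an elliptic curve if $K=\Q(\sqrt{-1})$, and always fails for the multiplicative group.
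\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the group of rational points of a semiabelian variety over a large algebraic extension of a finitely generated field. Since the work of Frey and Jarden~\cite{FJ}, many such groups have been known to have infinite rank. One can then ask whether they contain nonzero divisible elements, and whether they are free modulo torsion. Asayama and Taguchi~\cite{AT} studied these questions for two types of extensions. We generalize their theorem on the first type, and we solve the two problems that they left open for the second type. The following notions will be used throughout.

\begin{definition}
Let $K$ be a perfect field.
\begin{enumerate}[(i)]
\item (\cite[Definition~1.5]{Moc}) One calls $K$ \textit{Kummer-faithful} (resp.\ \textit{torally Kummer-faithful}) if $A(L)_\dv=\bigcap_{n\ge1}nA(L)$ vanishes whenever $L/K$ is finite and $A$ is a semiabelian variety (resp.\ a torus) over $L$.
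\item (\cite[Definition~2.6]{OT}) One calls $K$ \textit{highly Kummer-faithful} if the coinvariants $H^i_\et(X_{\Kb},\Q_\ell(r))_{G_L}$ vanish whenever $L/K$ is finite, $X$ is a proper smooth variety over $L$, $\ell\ne\ch(K)$, and $i\ne2r$. Here $G_L$ is the absolute Galois group of $L$.
\end{enumerate}
\end{definition}

These properties pass to finite extensions and to perfect subfields.

Extensions of the \textit{first type} are generated by division points. Let $F$ be a field of characteristic zero, $g\ge1$ an integer, and $\m=(m_p)_p$ a family of nonnegative integers indexed by the primes. Let $D_{g,\m}(F)$ be the field generated over $F$ by all points $Q\in A(\overline F)$ with $p^{m_p}Q\in A(F)$, where $p$ is any prime and $A$ is any semiabelian variety over $F$ of dimension at most $g$. For a number field $k$, the field $K_{g,\m}=D_{g,\m}(k)$ is highly Kummer-faithful by~\cite[Theorem~1.2]{AT}. We prove the following.

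\begin{theorem}[$=$ Theorems~\ref{criterion} and~\ref{iterate}]\label{introA}
Let $k$ be a finitely generated field of characteristic zero.
\begin{enumerate}[\upshape(1)]
\item Let $K/k$ be a Galois extension such that $K\cap\Qb$ is Galois over $\Q$. Then $K$ is highly Kummer-faithful if and only if it is Kummer-faithful, if and only if $K(\mu_{\ell^\infty})/K$ is infinite for every prime $\ell$.
\item Every field obtained from $k$ by finitely many operations $D_{g,\m}$ is highly Kummer-faithful and Kummer-faithful.
\end{enumerate}
\end{theorem}

Ozeki and Taguchi~\cite[Section~3.2]{OT} proved (1) for abelian extensions of $\Q$.

Extensions of the \textit{second type} are cut out by automorphisms. Let $K$ be an infinite field, finitely generated over its prime field, and identify $G_K$ with $\mathrm{Aut}(\Kb/K)$. For $\sigma\in G_K^e$, write $\Kb(\sigma)$ for the fixed field of $\sigma$, and $\Kb[\sigma]$ for the largest Galois extension of $K$ inside it. ``Almost all'' refers to the Haar probability measure $\mu$.

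Suppose that $\ch(K)=0$ and $e\ge2$. For almost all $\sigma$, every nonzero semiabelian variety over a finite extension of $\Kb[\sigma]$ has a Mordell--Weil group which is the direct sum of a finite group and a free group of rank $\aleph_0$ \cite[Theorem~1.4 and Corollary~4.3]{AT}. Whether freeness modulo torsion persists for $e=1$ is left open in~\cite[Remark~4.4]{AT}. The answer depends on the variety and on $K$, and we need some terminology to state it.

\begin{definition}
A \textit{simple variety} over $K$ is a nonzero torus or abelian variety over $K$ with no nonzero proper subtorus or abelian subvariety defined over $K$. Given $\sigma\in G_K$, a simple variety $C$ is \textit{$\sigma$-central} if the action of $\sigma$ on the rational Tate module $V_\ell(C)$ commutes with that of $G_K$ for every $\ell\ne\ch(K)$. We say that $C$ \textit{occurs} in a semiabelian variety $A$ over an extension $L$ of $K$ if $\Hom_L(C_L,A)\ne0$.
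\end{definition}

\begin{theorem}[$=$ Theorem~\ref{free}]\label{introB}
Let $K$ be an infinite finitely generated field. For almost all $\sigma\in G_K$, every finite separable extension $L$ of $\Kb[\sigma]$, and every nonzero semiabelian variety $A$ over $L$, the group $A(L)$ has rank $\aleph_0$ and the following hold.
\begin{enumerate}[\upshape(1)]
\item $A(L)_\tor$ is finite if and only if no $\sigma$-central simple variety occurs in $A$.
\item $A(L)/A(L)_\tor$ is free if and only if every $\sigma$-central simple variety $C$ occurring in $A$ satisfies
\[\rank C(K)\le2\dim C.\]
\end{enumerate}
\end{theorem}

\begin{corollary}[part of Corollary~\ref{explicit}]
Suppose moreover that $\ch(K)=0$. For almost all $\sigma\in G_K$, the following hold, where $L$ ranges over the finite extensions of $\Kb[\sigma]$.
\begin{enumerate}[\upshape(1)]
\item The group $L^\times$ is never free modulo torsion.
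\item The groups $A(L)$ are direct sums of a finite group and a free group, for all $L$ and all abelian varieties $A$ over $L$, if and only if $K$ contains no CM field.
\end{enumerate}
\end{corollary}

The other problem left open in~\cite{AT} is the Kummer-faithfulness of $\Kb(\sigma)$. In characteristic zero, Jarden and Petersen~\cite{JP22} proved the required vanishing for abelian varieties when $e\ge2$, and \cite[Theorem~1.5]{AT} treats the field $\Kb[\sigma]$ and the group $\Kb(\sigma)^\times$. Asayama~\cite[Conjecture~1.3 and Theorem~1.4]{Asa} then conjectured that $\Kb(\sigma)$ is almost always Kummer-faithful when $K$ is finitely generated over $\Q$, and proved this for number fields. We prove the conjecture and its analogue in positive characteristic.

\begin{theorem}[$=$ Theorem~\ref{KF}]\label{introC}
Let $K$ be an infinite finitely generated field and $e\ge1$. For almost all $\sigma\in G_K^e$, every finite extension of $\Kb(\sigma)$ is Kummer-faithful and highly Kummer-faithful.
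\end{theorem}

\begin{remark}
For $\ch(K)=0$ and almost all $\sigma\in G_K$, some typical cases are as follows. The last row is explained in Remark~\ref{last}.
\begin{center}\small
\begin{tabular}{|l|l|l|l|}\hline
Field & Nonzero variety & Torsion & Modulo torsion\\\hline
$\Kb[\sigma]$, no CM field in $K$ & abelian & finite & free\\
$\Kb[\sigma]$, $\sqrt{-1}\in K$ & $y^2=x^3-34^2x$ & infinite & not free\\
$\Kb[\sigma]$ & $\Gm$ & infinite & not free\\
$\Kb(\sigma)$ & abelian or torus & infinite & $\Q$-vector space\\\hline
\end{tabular}
\end{center}
We do not know whether infinite torsion and freeness modulo torsion can occur together over $\Kb[\sigma]$. Theorem~\ref{introB} turns this into a question about ranks over $K$ itself.

In positive characteristic, Theorems~\ref{introB} and~\ref{introC} use part of the Geyer--Jarden conjecture, proved in a recent preprint of Chen~\cite{Chen}; see Theorem~\ref{random}~(2). The proofs in characteristic zero rest only on published results.
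\end{remark}

Section~\ref{s2} treats the first type of extensions. Section~\ref{s3} collects earlier results needed for the second type, and Section~\ref{s4} contains four lemmas on Galois representations. Theorem~\ref{introB} is proved in Section~\ref{s5}. Theorem~\ref{introC}, which needs only the first of the four lemmas, is proved in Section~\ref{s6}.

\section{Proof of Theorem~\ref{introA}}\label{s2}

The passage to a determinant in the next proof is taken from~\cite[Section~2.2]{OT}. We descend the resulting character first to a number field and then to $\Q$. For this we use the finiteness theorem of Katz and Lang~\cite[Theorems~1 and~2]{KL}. Let $S\to S_0$ be a smooth surjective morphism of finite type with geometrically connected generic fiber. Then $\pi_1^{\mathrm{ab}}(S)\to\pi_1^{\mathrm{ab}}(S_0)$ is surjective with finite kernel in each of the following cases: $S_0$ is open in the spectrum of the ring of integers of a number field; or $S_0$ is the spectrum of a finite field and $S$ is proper.

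\begin{theorem}\label{criterion}
Let $K$ be a Galois extension of a finitely generated field $k$ of characteristic zero, and suppose that $K\cap\Qb$ is Galois over $\Q$. The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $K$ is highly Kummer-faithful;
\item $K$ is Kummer-faithful;
\item $K$ is torally Kummer-faithful;
\item $K(\mu_{\ell^\infty})/K$ is infinite for every prime $\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
The field $k$ is Kummer-faithful~\cite[Remark~1.5.4]{Moc}. In characteristic zero, a highly Kummer-faithful Galois extension of a Kummer-faithful field is Kummer-faithful~\cite[Proposition~2.8]{OT}. Thus (a) implies (b). Clearly (b) implies (c), and (c) implies (d) because $\mu_{\ell^\infty}$ is divisible.

Assume (d), and suppose that $W=H^i_\et(X_{\Kb},\Q_\ell(r))_{G_L}\ne0$ for some finite $L/K$, some proper smooth $X/L$, and some $i\ne2r$. Choose a finite extension $k'/k$ such that $L=Kk'$ and $X$ is defined over $k'$. Since $L/k'$ is Galois, $W$ is a representation of $G_{k'}$. The character $\chi=\det W$ is trivial on $G_L$.

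Put $k_0=k'\cap\Qb$. For a suitable multiple $n$ of $\ell$, there is a smooth surjective morphism $S\to\operatorname{Spec}\mathcal O_{k_0}[1/n]$ such that $S$ is integral with function field $k'$ and $X$ has a proper smooth model over $S$. By the theorem of Katz and Lang, a positive power $\chi^c$ comes from a character $\psi\colon G_{k_0}\to\Z_\ell^\times$ unramified outside $n$. If a closed point $x\in S$ lies over the place $v$, then
\[\psi(\Frob_v)^{[\kappa(x):\kappa(v)]}=\chi(\Frob_x)^c.\]
By Deligne's purity theorem~\cite{Del}, $\psi(\Frob_v)$ is therefore algebraic, and all its complex absolute values are $|\kappa(v)|^w$ for some $w\ne0$ independent of $v$.

Let $\theta\colon G_\Q\to\Z_\ell^\times$ be the composite of $\psi$ with the transfer $G_\Q^{\mathrm{ab}}\to G_{k_0}^{\mathrm{ab}}$. If a prime $q\nmid n$ splits completely in $k_0$, then $\theta(\Frob_q)=\prod_{v\mid q}\psi(\Frob_v)$ has infinite order. Hence a power of $\theta$ cuts out a $\Z_\ell$-extension of $\Q$. By the Kronecker--Weber theorem, it is the cyclotomic one.

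The image $H$ of $G_K$ in $G_\Q$ is normal by hypothesis, and $\psi$ is trivial on the image of $G_L$, which is open in $H$. So there is an open normal subgroup $U$ of $G_\Q$, contained in $G_{k_0}$, such that $\psi(H\cap U)=1$. For $\tau\in H\cap U$ we obtain
\[\theta(\tau)=\prod_{\gamma\in G_\Q/G_{k_0}}\psi(\gamma^{-1}\tau\gamma)=1.\]
Thus a finite extension of $K$ contains the cyclotomic $\Z_\ell$-extension of $\Q$. Adjoining $\mu_{2\ell}$ to it contradicts (d).
\end{proof}

The next lemma adapts the local argument of~\cite[Theorem~3.3]{OT}. It concerns a single automorphism, so it needs no finiteness assumption on the ground field.

\begin{lemma}\label{wild}
Let $\tau$ belong to the wild inertia subgroup of $G_{\Q_\ell}$. If $\tau$ fixes a subfield $F$ of $\Qb_\ell$ pointwise, then some positive power of $\tau$ fixes $D_{g,\m}(F)$ pointwise.
\end{lemma}

\begin{proof}
Let $A$ be a semiabelian variety over $F$ of dimension at most $g$, with toric part $T$ and abelian quotient $B$, and let $P\in A(F)$. These data are defined over a finite extension of $\Q_\ell$ fixed by $\tau$. The set $X_p=\{Q\mid p^{m_p}Q=P\}$ is a torsor under $A[p^{m_p}]$, and $\tau$ acts on it by an affine transformation. In particular, its order on $X_\ell$ divides $c_1=|\GL_{2g+1}(\Z/\ell^{m_\ell}\Z)|$.

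Put $c_2=|\GL_{2g}(\Z/12\Z)|$, and choose $n\in\{3,4\}$ prime to $\ell$. Then $\tau^{c_2}$ fixes $T[n]$, $B[n]$, and all roots of unity of order prime to $\ell$. By Minkowski's lemma it acts trivially on the cocharacter lattice of $T$. By Raynaud's criterion~\cite[Expos\'e~IX, Proposition~4.7]{SGA7} it acts unipotently on $V_p(B)$ for all $p\ne\ell$. For such $p$, its order on $X_p$ is therefore a power of $p$. This order is $1$, because wild inertia is a pro-$\ell$ group. Since $c_1$ and $c_2$ do not depend on $A$ or $P$, the element $\tau^{c_1c_2}$ fixes $D_{g,\m}(F)$.
\end{proof}

\begin{theorem}\label{iterate}
Let $k$ be a finitely generated field of characteristic zero. Every field of the form $K=D_{g_n,\m_n}(\cdots D_{g_1,\m_1}(k)\cdots)$ is highly Kummer-faithful and Kummer-faithful.
\end{theorem}

\begin{proof}
Write $k$ as a finite extension of a purely transcendental extension $k_1$ of $\Q$. The operations $D_{g,\m}$ preserve inclusions, so we may enlarge $k$ and assume that $k/k_1$ is Galois. They also preserve the property of being Galois over $k_1$. Hence $K/k_1$ is Galois. As $G_{k_1}\to G_\Q$ is surjective, $K\cap\Qb$ is Galois over $\Q$.

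Given $\ell$, embed $\overline k$ in $\Qb_\ell$ so that $k_1\subset\Q_\ell$. Choose $\tau$ in the wild inertia group with infinite order on $\mu_{\ell^\infty}$. A positive power of $\tau$ fixes $k$. By $n$ applications of Lemma~\ref{wild}, a positive power of $\tau$ fixes $K$. Thus condition (d) of Theorem~\ref{criterion} holds.
\end{proof}

\section{Earlier results used for the second type of extensions}\label{s3}

From now on, $K$ is an infinite finitely generated field. Unless stated otherwise, $\ell$ is a prime different from $\ch(K)$. A \textit{submodule} is a submodule for the action of $G_K$. For a semiabelian variety $A$, put $V_\Lambda(A)=V_\ell(A)$ if $\Lambda=\Q_\ell$, and $V_\Lambda(A)=A[\ell]$ if $\Lambda=\F_\ell$.

\begin{theorem}\label{finite}
Let $C$ be a torus or an abelian variety over $K$.
\begin{enumerate}[\upshape(1)]
\item \textup{(Mordell--Weil--Lang--N\'eron and the unit theorem)} Every subgroup of finite rank of $C(K)$ is finitely generated. The same then holds for semiabelian varieties. If $C$ is an abelian variety, $C(K)$ is finitely generated.
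\item \textup{(Faltings, Zarhin, Mori; see~\cite{FW,SZ,Zar14})} Let $\Lambda$ be $\Q_\ell$, or $\F_\ell$ with $\ell$ large. Then $V_\Lambda(C)$ is semisimple and $\End_{G_K}(V_\Lambda(C))=\End_K(C)\otimes\Lambda$.
\item \textup{(Nori~\cite[Theorem~E]{Nori})} If $\ell$ is large in terms of $h$ and $G\subset\GL_h(\F_\ell)$ acts semisimply, then $H^1(G,\F_\ell^h)=0$.
\item Suppose that $K$ is a number field and $C$ is a nonzero abelian variety. There are constants $c,\gamma>0$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item \textup{(Serre; see~\cite{Win})} For every $\ell$, the image of $G_K$ in $\GL(C[\ell])$ contains at least $(\ell-1)/c$ scalars.
\item \textup{(Masser--W\"ustholz~\cite{MW}; see~\cite[Theorem~2.4]{Zyw19})} If $K'/K$ is finite and $\ell\ge c[K':K]^\gamma$, then $\End_{G_{K'}}(C[\ell])=\End_{K'}(C)\otimes\F_\ell$.
\end{enumerate}
\end{enumerate}
\end{theorem}

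For tori, (2) is elementary, since $G_K$ acts on the cocharacter lattice through a finite group.

A \textit{model} of $K$ is a normal integral scheme $S$ of finite type over $\Z$ with function field $K$. By the Chebotarev density theorem, the Frobenius elements at the closed points of $S$ are dense in $G_K$. Suppose that $C$ extends to a torus or an abelian scheme over $S$, and let $\phi\in G_K$ be a Frobenius element at $x$. Reduction embeds $\End_K(C)$ in $\End(C_x)$ and identifies the torsion points of order prime to the residue characteristic. On these points $\phi$ acts as the Frobenius endomorphism $\pi_x$. Let $\nu_n$ be the residue characteristic times the number of points of $C_x$ over the extension of $\kappa(x)$ of degree $n$. Then $\log\nu_n=O(n)$, and
\begin{equation}\label{nu}
\text{if $\phi^n$ fixes a nonzero point of $C[\ell]$, then $\ell\mid\nu_n$.}
\end{equation}

\begin{theorem}\label{random}
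For almost all $\sigma\in G_K$ and every nonzero abelian variety $A$ over $K$, the following hold.
\begin{enumerate}[\upshape(1)]
\item \textup{(Jarden~\cite[Theorems~8.1 and~8.2]{Jar})} For each $d\ge1$, there are infinitely many $\ell$ such that $\sigma$ acts on $\mu_\ell$ with order $d$.
\item \textup{(Zywina~\cite{Zyw16} for number fields, Jarden--Petersen~\cite[Theorem~C]{JP19} in characteristic zero, Chen~\cite[Theorem~1.1]{Chen} in positive characteristic)} $A(\Kb(\sigma))[\ell]\ne0$ for infinitely many $\ell$.
\item \textup{(Jacobson--Jarden~\cite{JJ})} $A(\Kb(\sigma))[\ell^\infty]$ is finite for every prime $\ell$, including the characteristic.
\item \textup{(Geyer--Jarden~\cite[Theorem~2.4]{GJ})} $A(\Kb[\sigma])$ has infinite rank.
\end{enumerate}
\end{theorem}

We need these statements for tori as well.

\begin{lemma}\label{tori}
If $T$ is a nonzero torus over $K$, then $T(K)$ has infinite rank. Part \textup{(2)} of Theorem~\textup{\ref{random}} also holds for nonzero tori, and parts \textup{(3)} and \textup{(4)} hold for all nonzero semiabelian varieties.
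\end{lemma}

\begin{proof}
Since $T$ is unirational, there is a nonconstant morphism $U\to T$ with $U$ open in $\mathbb A^1_K$. Composing it with a suitable character over a finite separable splitting field $F$ gives a nonconstant $f\in F(x)$. If $T(K)$ had finite rank, then $f(U(K))$ would lie in a finitely generated group $\Gamma\subset F^\times$. Take $\ell>\deg f$, and let $\gamma$ run over representatives of $\Gamma/\Gamma^\ell$. The polynomials $Y^\ell-\gamma f(x)$ are irreducible. Hilbert's irreducibility theorem gives $x_0\in U(K)$ such that no $\gamma f(x_0)$ is an $\ell$-th power in $F$. This contradicts $f(x_0)\in\Gamma$. The first assertion follows, and with it the extension of (4).

The characteristic polynomial of $\sigma$ on the cocharacter lattice $X_*(T)$ is divisible by the $d$-th cyclotomic polynomial for some $d$. If $\sigma$ has order $d$ on $\mu_\ell$, it has the eigenvalue $1$ on $T[\ell]=X_*(T)\otimes\mu_\ell$. So (1) implies (2) for tori.

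The $\ell$-adic cyclotomic character has open image, so its value at almost every $\sigma$ has infinite order. For such $\sigma$, no finite extension of $\Kb(\sigma)$ contains $\mu_{\ell^\infty}$. This gives (3) for tori, and hence for semiabelian varieties.
\end{proof}

References to Theorem~\ref{random} will include these extensions. There are only countably many varieties and points over finite extensions of $K$, so we may discard a null set for each of them.

\section{Galois action on torsion points and division points}\label{s4}

Let $C$ be a simple variety over $K$. Put $R=\End_K(C)$, which is an order in a division algebra, and $h=\dim V_\ell(C)$. Let $K_\infty$ be the compositum of the fields $K(C[\ell])$ for all $\ell$.

The first lemma follows the method of Bashmakov and Ribet~\cite{Rib}; compare~\cite[Corollary~4.4]{JP22}. We need it over $K_\infty$ and in every characteristic.

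\begin{lemma}\label{kummer}
Let $P_1,\dots,P_r\in C(K)$ be linearly independent over $R$. Choose $Q_i$ with $\ell Q_i=P_i$, and put $c_i(\tau)=\tau Q_i-Q_i$. For all large $\ell$, the homomorphism
\[(c_1,\dots,c_r)\colon G_{K_\infty}\to C[\ell]^r\]
is surjective.
\end{lemma}

\begin{proof}
Put $\mathcal N=\Gal(K_\infty/K(C[\ell]))$. We first show that, if $\ell>h$ and $\ell\nmid\nu_{h!}$, every continuous $G_K$-equivariant homomorphism $f\colon\mathcal N\to C[\ell]$ is zero.

Suppose that $f\ne0$. List the primes other than $\ell$ and $\ch(K)$ as $\ell_1,\ell_2,\dots$, and let $\mathcal N_i\subset\mathcal N$ be the subgroup fixing $C[\ell_1],\dots,C[\ell_i]$. There is a least $i\ge1$ with $f(\mathcal N_i)=0$. The group $M=\mathcal N_{i-1}/\mathcal N_i$ is a normal subgroup of
\[G=\Gal(K(C[\ell_i])/K)\subset\GL_h(\F_{\ell_i}),\]
and $f$ maps it equivariantly onto a nonzero submodule $W$ of $C[\ell]$. Thus $G_K$ acts on $W$ through $G$, and $M$ acts trivially since $W$ is abelian.

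A Sylow $\ell$-subgroup $\Pi$ of $M$ maps onto $W$, and $G=M\,N_G(\Pi)$ by the Frattini argument. Since $\ell>h$ and $\ell\ne\ell_i$, the group $\Pi$ is diagonalizable over $\overline\F_{\ell_i}$. Each element of $N_G(\Pi)$ permutes the at most $h$ eigenspaces of $\Pi$, so its $h!$-th power centralizes $\Pi$. Hence $\tau^{h!}$ acts trivially on $W$ for every $\tau\in G_K$. This contradicts \eqref{nu}.

Inflation--restriction and Theorem~\ref{finite}~(2), (3) now give
\[H^1(\Gal(K_\infty/K),C[\ell])=0\]
for large $\ell$. Put $\Gamma=\bigoplus RP_i$. The torsion subgroup of $C(K)/\Gamma$ is finite by Theorem~\ref{finite}~(1). Therefore, for large $\ell$, all the maps
\[\Gamma/\ell\Gamma\to C(K)/\ell C(K)\to H^1(G_K,C[\ell])\to\Hom(G_{K_\infty},C[\ell])\]
are injective. The image of $(c_1,\dots,c_r)$ is a submodule of the semisimple module $C[\ell]^r$. If it were proper, Theorem~\ref{finite}~(2) would give a nonzero $(a_i)\in(R/\ell R)^r$ with $\sum a_ic_i=0$ on $G_{K_\infty}$. The nonzero class of $\sum a_iP_i$ in $\Gamma/\ell\Gamma$ would then map to zero, which is impossible.
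\end{proof}

We call an element or a subgroup of $G_K$ \textit{central on} a module $W$ if its action on $W$ commutes with that of $G_K$. Write $G_W$ for the image of $G_K$ in $\GL(W)$. The next two lemmas are related to Zarhin's work on torsion over maximal abelian extensions~\cite{Zar87}. The use of alterations together with Jordan's theorem is familiar from~\cite{BGP}.

\begin{lemma}\label{gap}
There are an open subgroup $H\subset G_K$ and $\varepsilon>0$ with the following property. For all large $\ell$ and every simple submodule $W\subset C[\ell]$, either $H$ is central on $W$, or $|G_W|\ge\ell^{1+\varepsilon}$.
\end{lemma}

\begin{proof}
For a torus, the absolute Galois group of a splitting field acts by scalars. So let $C$ be an abelian variety.

Suppose first that $\ch(K)=0$. Spread out $C$ over a smooth variety over $\Q$ with function field $K$. By~\cite[Corollary~1.5]{Noot}, some closed fiber $C_s$ has the same geometric endomorphism ring as $C$. A decomposition group at $s$ acts on $C[\ell]=C_s[\ell]$ through the absolute Galois group of the number field $\kappa(s)$. Applying Theorem~\ref{finite}~(4) to $C_s$, we find $c,\delta>0$ such that, for large $\ell$:
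\begin{itemize}
\item the image of $G_K$ in $\GL(C[\ell])$ contains at least $(\ell-1)/c$ scalars;
\item every endomorphism of $C[\ell]$ which commutes with an open subgroup of $G_K$ of index at most $\ell^\delta$ comes from $\End(C_{\Kb})$.
\end{itemize}
Let $H$ be the kernel of the action of $G_K$ on $\End(C_{\Kb})$. Let $H_W\subset G_K$ be the subgroup acting on $W$ by scalars in $\F_\ell$. If its index exceeds $\ell^\delta$, then $|G_W|\ge\ell^\delta(\ell-1)/c\ge\ell^{1+\delta/2}$ for large $\ell$. Otherwise, extend any $\F_\ell$-linear endomorphism of $W$ by zero on a complementary submodule. The extension commutes with $H_W$, so it comes from $\End(C_{\Kb})$ and commutes with $H$. Hence $H$ acts on $W$ by scalars.

Now suppose that $\ch(K)=p>0$. If $\ell$ divides $|G_W|$, a Sylow $\ell$-subgroup of $G_W$ is not normal, since otherwise its fixed vectors would form a nonzero proper submodule. There are then at least $\ell+1$ Sylow $\ell$-subgroups, and $|G_W|\ge\ell(\ell+1)$. It remains to treat the family $\mathcal W$ of all $W$, for all $\ell$, such that $\ell\nmid|G_W|$.

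Fix $n\ge3$ prime to $p$. By de Jong's theorem~\cite{dJ}, some finite extension $K'$ of $K(C[n])$ is the function field of a smooth projective variety $Y$ over a finite field. By Raynaud's criterion, the inertia groups at the divisors of $Y$ act unipotently on $C[\ell]$. They therefore act trivially on each $W\in\mathcal W$. By purity of the branch locus, $G_{K'}$ acts on $W$ through $\pi_1(Y)$.

By Jordan's theorem, each of these groups $G_W$ has an abelian subgroup of index bounded in terms of $h$. As $\pi_1(Y)$ is topologically finitely generated, there is a single connected finite \'etale cover $Y'\to Y$ such that $\pi_1(Y')$ has abelian image on every $W\in\mathcal W$. The geometric part of $\pi_1^{\mathrm{ab}}(Y')$ is finite, by the theorem of Katz and Lang. Consequently the image $\mathcal G$ of $G_K$ in $\prod_{W\in\mathcal W}G_W$ has a finite normal subgroup with procyclic quotient, namely the image of $G_{K\overline\F_p}$. A suitable power of a lift of a generator centralizes this finite subgroup, so the center of $\mathcal G$ is open. Take $H$ to be its preimage.
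\end{proof}

\begin{lemma}\label{rigid}
Let $H\subset G_K$ be an open subgroup. Suppose that $H$ is central on a nonzero submodule of $V_\ell(C)$ for one $\ell$, or on a nonzero submodule of $C[\ell]$ for infinitely many $\ell$. Then $C$ is $\sigma$-central for every $\sigma\in H$.
\end{lemma}

\begin{proof}
Fix a prime $\ell'\ne\ch(K)$. Choose a model of $K$ over which $C$ extends and on which $\ell'$ is invertible; in the first case invert $\ell$ too. Let $\phi\in H$ be a Frobenius element at a closed point $x$. Consider the homomorphism of finitely generated free abelian groups
\[f\colon R\oplus R\to\End(C_x),\qquad(a,b)\mapsto\pi_xa-b.\]
Let $W\subset V_\Lambda(C)$ be one of the given submodules, with $\ell$ large in the second case. By Theorem~\ref{finite}~(2), there is a projector $a\in R\otimes\Lambda$ onto $W$. The operator $\phi a$ commutes with $G_K$, so it equals some $b\in R\otimes\Lambda$. Since $\End(C_x)\otimes\Lambda$ acts faithfully on $V_\Lambda(C)$, the map $f\otimes\Lambda$ is not injective.

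This holds for $\Lambda=\Q_\ell$ or for infinitely many $\Lambda=\F_\ell$, so $f$ is not injective. Thus $\pi_xa=b$ for some $a,b\in R$ with $a\ne0$. Then $\phi$ acts on $V_{\ell'}(C)$ as $ba^{-1}\in R\otimes\Q$, and hence is central on it. Such elements $\phi$ are dense in $H$.
\end{proof}

The last lemma deals with nonsplit semiabelian varieties.

\begin{lemma}\label{socle}
Let $A$ be a semiabelian variety over $K$ with toric part $T$, and suppose that $A$ has no nonzero abelian subvariety. Let $\Lambda$ be $\Q_\ell$, or $\F_\ell$ with $\ell$ large. Then every nonzero submodule of $V_\Lambda(A)$ has nonzero intersection with $V_\Lambda(T)$.
\end{lemma}

\begin{proof}
The maximal abelian subvariety over a Galois extension descends to $K$. So we may enlarge $K$ and assume that $T=\Gm^t$. Put $B=A/T$, and let $\eta\in\Ext^1_K(B,T)=B^\vee(K)^t$ be the class of $A$. If $\alpha\in\End_K(B)$ and $\alpha^*\eta=0$, then $\alpha$ lifts to a homomorphism $B\to A$, which is zero by hypothesis. Hence $\alpha\mapsto\alpha^*\eta$ is an injective homomorphism of finitely generated groups, and the first map in
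\[\End_K(B)\otimes\Lambda\to B^\vee(K)^t\otimes\Lambda\to H^1(G_K,V_\Lambda(B^\vee))^t\]
is injective. The second is the Kummer map, which is injective too. The Weil pairing identifies the last group with $\Ext^1_{G_K}(V_\Lambda(B),V_\Lambda(T))$. Up to sign, the composite sends $\alpha$ to the pullback along $\alpha$ of the extension $V_\Lambda(A)$.

Let $W$ be a submodule with $W\cap V_\Lambda(T)=0$. By Theorem~\ref{finite}~(2), there is a projector $\alpha\in\End_K(B)\otimes\Lambda$ onto the image of $W$. It lifts to an equivariant map $V_\Lambda(B)\to W$, so the pullback along $\alpha$ splits. Hence $\alpha=0$ and $W=0$.
\end{proof}

\section{Freeness modulo torsion for a single automorphism}\label{s5}

Write $\mu_\infty$ for the group of all roots of unity in $\Kb$. This section proves the following form of Theorem~\ref{introB}.

\begin{theorem}\label{free}
For almost all $\sigma\in G_K$, every finite separable extension $L$ of $\Kb[\sigma]$, every nonzero semiabelian variety $A$ over $L$, and every $\ell\ne\ch(K)$, the group $A(L)$ has rank $\aleph_0$ and the following hold.
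\begin{enumerate}[\upshape(1)]
\item $A(L)_\tor$ is finite if and only if no $\sigma$-central simple variety occurs in $A$, if and only if $A(L(\mu_\infty))[\ell^\infty]$ is finite.
\item $A(L)/A(L)_\tor$ is free if and only if every $\sigma$-central simple variety $C$ occurring in $A$ satisfies $\rank C(K)\le2\dim C$.
\end{enumerate}
\end{theorem}

Put $N=\Kb[\sigma]$ and $N'=N(\mu_\infty)$. The group $G_N$ is the closed normal subgroup of $G_K$ generated by $\sigma$. We first treat simple varieties over $K$.

\begin{lemma}\label{comm}
For almost all $\sigma$, the group $G_{N'}$ is the closed normal subgroup $\mathcal C$ of $G_K$ generated by the commutators $[\sigma,\tau]$ with $\tau\in G_K$. In particular, $K^{\mathrm{ab}}\subset N'$.
\end{lemma}

\begin{proof}
We have $\mathcal C\subset G_{N'}\subset G_N$. Since $\sigma$ is central in $G_K/\mathcal C$, it generates $G_N/\mathcal C$ topologically. By Theorem~\ref{random}~(1), the composite of the surjections $\widehat\Z\to G_N/\mathcal C\to\Gal(N'/N)$ is injective. Hence $\mathcal C=G_{N'}$.
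\end{proof}

\begin{proposition}\label{torsion}
Let $C$ be a simple variety over $K$. For almost all $\sigma$ and every $\ell$, the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $C$ is $\sigma$-central;
\item $C(N)_\tor$ is infinite;
\item $C(N')[\ell^\infty]$ is infinite.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (c) means that $V_\ell(C)^{G_{N'}}\ne0$. By Lemma~\ref{comm}, this holds exactly when $\sigma$ is central on some simple submodule $U$ of $V_\ell(C)$. So (a) implies (c). Conversely, the elements central on $U$ form a closed subgroup $Z_U$, which is either open or null. There are countably many such subgroups, and we discard the null ones. Then (c) implies (a) by Lemma~\ref{rigid}.

If (a) holds, the space of vectors in $C[\ell]$ fixed by $\sigma$ is stable under $G_K$, so it lies in $C(N)$. Thus (b) follows from Theorem~\ref{random}~(2).

Take $H$ and $\varepsilon$ as in Lemma~\ref{gap}. Each $C[\ell]$ has at most $h$ isomorphism classes of simple submodules $W$, and $\sigma$ acts trivially on $W$ with probability $1/|G_W|$. The series $\sum_\ell h\ell^{-1-\varepsilon}$ converges. By the Borel--Cantelli lemma, for almost all $\sigma$ and all large $\ell$, the group $H$ is central on every simple submodule of $C(N)[\ell]$. If (b) holds, then $C(N)[\ell]\ne0$ for infinitely many $\ell$, by Theorem~\ref{random}~(3). Lemma~\ref{rigid} then applies to the open subgroup generated by $H$ and $\sigma$, and gives (a).
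\end{proof}

For a semiabelian variety $B$ over $K$ and a subgroup $\Gamma\subset B(K)$, put
\[\Sat(\Gamma)=\{Q\in B(N)\mid nQ\in\Gamma\text{ for some }n\ge1\}.\]
We use the observation behind Moon's result~\cite[Proposition~7]{Moon}. If $Q\in B(N)$ and $nQ\in B(K)$, then $\tau Q-Q\in B(N)[n]$ for all $\tau\in G_K$. Hence
\begin{equation}\label{moon}
mQ\in B(K)\quad\text{for every integer $m$ annihilating $B(N)[n]$.}
\end{equation}
In particular, if $B(N)_\tor$ is finite and $\Gamma$ is finitely generated, then $\Sat(\Gamma)$ is finitely generated, by Theorem~\ref{finite}~(1). The next proposition describes what happens when the torsion is infinite.

\begin{proposition}\label{threshold}
Let $C$ be a simple variety over $K$. For almost all $\sigma$, if $C$ is $\sigma$-central, then the following hold.
\begin{enumerate}[\upshape(1)]
\item If $\rank C(K)>2\dim C$, then $C(N)/C(N)_\tor$ is not free.
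\item If $\rank C(K)\le2\dim C$, then $\Sat(C(K))$ is finitely generated modulo torsion.
\end{enumerate}
\end{proposition}

\begin{proof}
Use the notation $R,h$ of Section~\ref{s4}. In case (1), choose $R$-independent points $P_1,\dots,P_r\in C(K)$ with $r\cdot\rank R>h$. In case (2), $C$ is an abelian variety by Lemma~\ref{tori}; choose a maximal $R$-independent family, so that $r\cdot\rank R\le h$. Put $\Gamma=\bigoplus RP_i$, and let $Q_i,c_i$ be as in Lemma~\ref{kummer}.

Let $E$ be the center of $R\otimes\Q$, and write $\rank R=d^2[E:\Q]$. For large $\ell$,
\[R/\ell R\cong\prod_{\lambda\mid\ell}M_d(\F_\lambda),\qquad C[\ell]=\bigoplus_{\lambda\mid\ell}C[\lambda],\]
where $\lambda$ runs over the primes of $E$ above $\ell$. Elements of $E$ have rational characteristic polynomials on $V_\ell(C)$, so $V_\ell(C)$ is free over $E\otimes\Q_\ell$. We may therefore identify the $M_d(\F_\lambda)$-module $C[\lambda]$ with the space of $d\times u$ matrices over $\F_\lambda$, where $u=h/(d[E:\Q])$.

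Stack the $\lambda$-components of $c_1(\tau),\dots,c_r(\tau)$ into an $rd\times u$ matrix $X_\lambda(\tau)$. Its rows are linearly dependent if and only if $\sum a_ic_i(\tau)=0$ for some nonzero $(a_i)\in M_d(\F_\lambda)^r$. We have $rd>u$ in case (1), and $rd\le u$ in case (2). If $C$ is $\sigma$-central, then $\sigma$ acts on $C[\ell]$ as an element of the center of $R/\ell R$, by Theorem~\ref{finite}~(2). So it acts on $C[\lambda]$ as a scalar $s_\lambda\in\F_\lambda$.

(1) By Theorem~\ref{random}~(2), there are infinitely many $\lambda$ with $s_\lambda=1$. For each of them, the rows of $X_\lambda(\sigma)$ are dependent because $rd>u$. Choose a relation $(a_i)$ as above, with zero components at the other primes above $\ell$, and lift it to $R^r$. Put $Q=\sum a_iQ_i$. Then $\sigma Q=Q$, and $\tau Q-Q\in C[\lambda]$ for all $\tau\in G_K$. Hence $\sigma$ fixes every conjugate of $Q$, so $Q\in C(N)$.

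Since $\ell Q=\sum a_iP_i\in\Gamma\smallsetminus\ell\Gamma$, the point $Q$ has order $\ell$ modulo $\Gamma+C(N)_\tor$. This happens for infinitely many $\ell$. Thus $\Sat(\Gamma)/C(N)_\tor$ has finite rank and is not finitely generated. A free abelian group has no such subgroup.

(2) Consider the torsion group $\Delta=\Sat(C(K))/(C(K)+C(N)_\tor)$. By \eqref{moon} and Theorem~\ref{random}~(3), each primary component of $\Sat(C(K))/C(K)$ has finite exponent. It is then finite, because $C(K)$ is finitely generated. So it suffices to show that $\Delta[\ell]=0$ for all but finitely many $\ell$.

Take $\ell$ so large that Lemma~\ref{kummer} applies, $C(K)[\ell]=0$, and $C(K)=\Gamma+\ell C(K)$. Suppose that $Q\in C(N)$ has order $\ell$ in $\Delta$. After changing $Q$ by a point of $C(K)$, we have $\ell Q=\sum a_iP_i+t$, where $t\in C(N)_\tor$ and not all $a_i$ lie in $\ell R$. Then $Q^*=\sum a_iQ_i$ belongs to $C(N)+C[\ell^\infty]$. On both summands $\sigma$ commutes with $G_K$, so $\sigma\tau Q^*=\tau\sigma Q^*$. In terms of $c=\sum a_ic_i$, this says that
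\begin{equation}\label{cocycle}
(\sigma-1)c(\tau)=(\tau-1)c(\sigma)\qquad(\tau\in G_K).
\end{equation}
Choose $\lambda\mid\ell$ at which some $a_i$ has a nonzero component. By Lemma~\ref{kummer}, there is $\tau\in G_{K_\infty}$ such that $c(\tau)$ has nonzero $\lambda$-component. For this $\tau$ the right side of \eqref{cocycle} vanishes, so $s_\lambda=1$. Now \eqref{cocycle} shows that the $\lambda$-component of $c(\sigma)$ is fixed by $G_K$, and hence is zero. We conclude that $\sigma$ belongs to
\[\Sigma_\lambda=\{\tau\in G_{K(C[\lambda])}\mid\text{the rows of $X_\lambda(\tau)$ are linearly dependent}\}.\]

By the Borel--Cantelli lemma, it remains to prove that $\sum_\lambda\mu(\Sigma_\lambda)<\infty$. On $G_{K(C[\lambda])}$, the map $X_\lambda$ is a homomorphism onto the group of all $rd\times u$ matrices, by Lemma~\ref{kummer}. Put $n_\lambda=[K(C[\lambda]):K]$. Since $rd\le u$,
\[\mu(\Sigma_\lambda)\le\frac1{n_\lambda}\sum_{j=0}^{rd-1}|\F_\lambda|^{j-u}\le\frac1{n_\lambda(\ell-1)}.\]
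There are at most $[E:\Q]$ primes $\lambda$ above each $\ell$, so the terms with $n_\lambda\ge\ell^{1/3}$ have a finite sum. For the other terms we use a counting argument that goes back to Romanoff. By \eqref{nu}, $\ell$ divides $\nu_{n_\lambda}$. Hence the number of $\ell\le y$ with some $n_\lambda<\ell^{1/3}$ is at most
\[\sum_{n<y^{1/3}}\log_2\nu_n=O(y^{2/3}).\]
The reciprocals of these primes therefore have a finite sum.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{free}}]
Fix $\sigma$ for which Theorem~\ref{random} and the preceding results hold for all varieties over $K$. Choose a finite extension $F$ of $K$ in $L$ such that $FN=L$ and $A$ is defined over $F$. We are free to enlarge $F$ inside $L$. Put $B=\Res_{F/K}A$, a semiabelian variety over $K$. Since $N$ and $N'$ are Galois over $K$, the $F$-algebras $F\otimes_KN$ and $F\otimes_KN'$ are finite powers of $L$ and $L(\mu_\infty)$. Hence
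\begin{equation}\label{weil}
B(N)\cong A(L)^j,\qquad B(N')\cong A(L(\mu_\infty))^{j'}
\end{equation}
for some $j,j'\ge1$, with $B(K)=A(F)$ embedded diagonally. By Theorem~\ref{random}~(4), the countable group $A(L)$ has rank $\aleph_0$.

For a simple variety $C$ we have $\Hom_K(C,B)=\Hom_F(C_F,A)$. So every simple variety with a nonzero homomorphism to $B$ occurs in $A$. Conversely, if $C$ occurs in $A$, then for large enough $F$ there is a nonzero homomorphism $C\to B$, and its kernel is finite.

Suppose that a $\sigma$-central $C$ occurs in $A$. By Proposition~\ref{torsion} and \eqref{weil}, both groups in (1) are infinite. If also $\rank C(K)>2\dim C$, then $B(N)/B(N)_\tor$ contains a subgroup which is not free, by Proposition~\ref{threshold}~(1). Then $A(L)/A(L)_\tor$ is not free.

For the converses, assume that no $\sigma$-central torus occurs in $A$. This is implied by the condition on simple varieties in (1), and also by that in (2), in view of Lemma~\ref{tori}. Let $B_0$ be the maximal abelian subvariety of $B$, and put $B_1=B/B_0$. Then $B_1$ has no nonzero abelian subvariety. Its toric part $T_1$ is isogenous to that of $B$, so no simple factor of $T_1$ is $\sigma$-central. By Proposition~\ref{torsion}, $T_1(N)[\ell]=0$ for large $\ell$, and $V_\ell(T_1)^{G_{N'}}=0$ for every $\ell$. Apply Lemma~\ref{socle} to the submodules $B_1(N)[\ell]$ and $V_\ell(B_1)^{G_{N'}}$. Together with Theorem~\ref{random}~(3), it shows that
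\begin{equation}\label{B1}
B_1(N)_\tor\ \text{ and }\ B_1(N')[\ell^\infty]\ \text{ are finite.}
\end{equation}

If no $\sigma$-central simple variety occurs in $A$, then Proposition~\ref{torsion}, applied to the simple factors of $B_0$, gives the same finiteness for $B_0$. It follows for $B$, which proves (1).

Finally, assume the rank condition in (2). By Pontryagin's criterion, a countable torsion-free abelian group is free if all its subgroups of finite rank are finitely generated. Any finitely generated subgroup $\Gamma$ of $A(L)$ lies in $A(F)=B(K)$ for a suitable $F$. By \eqref{weil}, it is therefore enough to show that $\Sat(\Gamma)\subset B(N)$ is finitely generated modulo torsion.

The image of $\Sat(\Gamma)$ in $B_1(N)$ is finitely generated, by \eqref{moon} and \eqref{B1}. The kernel lies in the saturation of $B_0(K)$ in $B_0(N)$. Choose an isogeny $B_0\to\prod C_i$ with each $C_i$ simple; each $C_i$ occurs in $A$. The group $\Sat(C_i(K))$ is finitely generated modulo torsion. This follows from Proposition~\ref{threshold}~(2) if $C_i$ is $\sigma$-central, and from Proposition~\ref{torsion} and \eqref{moon} otherwise. Thus the kernel is finitely generated modulo torsion, and so is $\Sat(\Gamma)$.
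\end{proof}

\begin{corollary}\label{explicit}
For almost all $\sigma\in G_K$, the following hold, where $L$ ranges over the finite separable extensions of $\Kb[\sigma]$. In \textup{(2)--(4)}, assume that $\ch(K)=0$.
\begin{enumerate}[\upshape(1)]
\item $L^\times$ is not free modulo torsion.
\item If $\sqrt{-1}\in K$ and $C$ is the elliptic curve $y^2=x^3-34^2x$, then $C(L)$ is not free modulo torsion.
\item Let $A$ be a nonzero abelian variety over $L$. If no simple factor of $A_{\Kb}$ has complex multiplication with reflex field contained in $K$, then $A(L)$ is the direct sum of a finite group and a free group of rank $\aleph_0$. Otherwise $A(L_1)_\tor$ is infinite for some finite extension $L_1/L$.
\item The groups $A(L)$ are direct sums of a finite group and a free group, for all $L$ and all abelian varieties $A$ over $L$, if and only if $K$ contains no CM field.
\end{enumerate}
\end{corollary}

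\begin{proof}
The Galois action on the Tate modules of $\Gm$, and of the curve in (2), is abelian. So both are $\sigma$-central for every $\sigma$. The group $K^\times$ has infinite rank. The congruent number curve in (2) has rank $2$ over $\Q$, with independent points $(-2,48)$ and $(-16,120)$. It is isomorphic to its twist by $-1$, so it has rank $4$ over $\Q(\sqrt{-1})$. Thus (1) and (2) follow from Theorem~\ref{free}~(2).

(3) For a simple variety $C$, the elements $\tau$ for which $C$ is $\tau$-central form a closed subgroup $Z_C$. Discard those $Z_C$ which are null. Suppose that a $\sigma$-central $C$ occurs in $A$. Then $C$ is an abelian variety, and $Z_C=G_F$ for a finite extension $F/K$. By Theorem~\ref{finite}~(2), $G_F$ acts on $V_\ell(C)$ through $E\otimes\Q_\ell$, where $E$ is the center of $\End_K(C)\otimes\Q$.

Embed $\Kb$ in $\mathbb C$. The same theorem over $F$ shows that $\End_F(C)\otimes\Q$ contains the matrix algebra $\End_E(H_1(C(\mathbb C),\Q))$. Hence $C_{\Kb}$ is $E$-equivariantly isogenous to a power $C_0^n$ with $2\dim C_0=[E:\Q]$. By Albert's classification, $E$ is then a CM field. Let $\Phi$ be the CM type of $C_0$. The trace of $a\in E$ on the $K$-vector space $\operatorname{Lie}C$ is $n\sum_{\varphi\in\Phi}\varphi(a)$. These traces generate the reflex field, which therefore lies in $K$. The simple factor of $C_0$ has the same reflex field and is a factor of $A_{\Kb}$. So, under the first hypothesis of (3), no $\sigma$-central simple variety occurs in $A$, and Theorem~\ref{free} gives the conclusion.

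Conversely, let $A_0$ be a simple CM factor of $A_{\Kb}$ with reflex field $E^*\subset K$. It is defined, with its endomorphisms, over a number field $k_1$. By the main theorem of complex multiplication~\cite[Theorem~5.15]{Shi}, each automorphism of $\Qb$ fixing $k_1(E^*)^{\mathrm{ab}}$ acts on the torsion points as an automorphism of $A_0$. The image of this action is compact and countable, hence finite. By Lemma~\ref{comm}, $(E^*)^{\mathrm{ab}}\subset N'$. So all torsion points of $A_0$ are rational over a finite extension of $N'$, and $A(L_1(\mu_\infty))[\ell^\infty]$ is infinite for some finite $L_1/L$. Now apply Theorem~\ref{free}~(1).

(4) Reflex fields are CM fields. Conversely, every CM field contains the reflex field of a simple CM abelian variety: take a variety whose type is the reflex of a CM type of the given field. So (4) follows from (3).
\end{proof}

\section{Kummer-faithfulness of the fixed fields}\label{s6}

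We now turn to the field $\Kb(\sigma)$, which is perfect in every characteristic.

\begin{theorem}\label{KF}
Let $K$ be an infinite finitely generated field and $e\ge1$. For almost all $\sigma\in G_K^e$, every finite extension of $\Kb(\sigma)$ is Kummer-faithful and highly Kummer-faithful.
\end{theorem}

As in~\cite{JP22} and~\cite{Asa}, the main task is to show that a given point of infinite order is almost never divisible. For number fields, Asayama estimates a probability at each prime and then proves an independence statement. We instead condition on the action of $\sigma$ on $K_\infty$.

\begin{proposition}\label{point}
Let $C$ be a simple variety over $K$, and let $P\in C(K)$ have infinite order. Then the set
\[\Sigma=\{\sigma\in G_K\mid P\in\ell C(\Kb(\sigma))\text{ for all }\ell\ne\ch(K)\}\]
has measure zero.
\end{proposition}

\begin{proof}
Choose $Q$ with $\ell Q=P$, and put $c(\tau)=\tau Q-Q$. We have $P\in\ell C(\Kb(\sigma))$ if and only if $\sigma$ fixes a point of $Q+C[\ell]$, that is, if and only if $c(\sigma)\in(\sigma-1)C[\ell]$. In particular, $\Sigma$ is closed.

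Let $\mu'$ be the Haar probability measure on $G_{K_\infty}$. Translation invariance and Fubini's theorem give
\[\mu(\Sigma)=\int_{G_K}\mu'\{\tau\in G_{K_\infty}\mid\tau\sigma\in\Sigma\}\,d\mu(\sigma).\]
For $\tau\in G_{K_\infty}$, the elements $\tau\sigma$ and $\sigma$ act in the same way on $C[\ell]$, and $c(\tau\sigma)=c(\tau)+c(\sigma)$. So $\tau\sigma\in\Sigma$ implies that
\[c(\tau)\in-c(\sigma)+(\sigma-1)C[\ell].\]
Since $\End_K(C)\otimes\Q$ is a division algebra, Lemma~\ref{kummer} applies to $P$. Thus $c(\tau)$ is uniformly distributed in $C[\ell]$ for large $\ell$. For almost all $\sigma$, Theorem~\ref{random}~(2) gives infinitely many $\ell$ such that $(\sigma-1)C[\ell]\ne C[\ell]$. The integrand at such a $\sigma$ is at most $1/\ell$ for infinitely many $\ell$, and hence is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{KF}}]
Since $\Kb(\sigma)\subset\Kb(\sigma_1)$, we may assume that $e=1$, and it suffices to treat $M=\Kb(\sigma)$ itself. For each finite extension $F/K$, separable or not, $G_F$ is an open subgroup of $G_K$. Discard the null subsets of $G_F$ given by Theorem~\ref{random} and Proposition~\ref{point}, for all $F$ and all varieties and points over $F$.

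Let $A$ be a torus or an abelian variety over $M$, and let $P\in A(M)_\dv$. Both are defined over a finite extension $F$ of $K$ in $M$, and $\sigma\in G_F$. Choose an $F$-isogeny from $A$ to a product of simple varieties. The image of $P$ in each factor is divisible over $M$, so it is torsion by Proposition~\ref{point}. Hence $P$ is torsion, and it is then a divisible element of $A(M)_\tor$. The primary components of this group are finite by Theorem~\ref{random}~(3), so $P=0$.

Applying this to the torus $\Res_{L/M}\Gm$ gives $(L^\times)_\dv=0$ for every finite $L/M$. By~\cite[Proposition~2.3]{OT}, this vanishing and the vanishing for all abelian varieties over $M$ together imply that $M$ is Kummer-faithful.

For high Kummer-faithfulness, let $X$ be a proper smooth variety over a finite extension $F$ of $K$, and put $V=H^i_\et(X_{\Kb},\Q_\ell(r))$ with $i\ne2r$. Let $\rho$ be the representation of $G_K$ induced from the representation $V$ of $G_F$. Choose a model of $K$ on which $\ell$ is invertible and such that $X$ has good reduction over its normalization in $F$. Let $\phi$ be a Frobenius element at a closed point of this model. A suitable positive power of $\phi$ preserves each conjugate of $V$ in $\rho$ and acts on it as a positive power of a Frobenius. By purity~\cite{Del}, no eigenvalue of $\rho(\phi)$ is a root of unity.

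For each $n\ge1$, the analytic function $\gamma\mapsto\det(\gamma^n-1)$ on the compact $\ell$-adic Lie group $\rho(G_K)$ is therefore nonzero on a dense subset. The zero set of such a function has Haar measure zero. Thus, for almost all $\sigma$, the operator $\rho(\sigma)^n-1$ is invertible for every $n\ge1$. By countability, we may require this for all $(F,X,i,r,\ell)$ at once.

Now let $X$ be a proper smooth variety over a finite extension $L$ of $M$. It is defined over a finite extension $F$ of $K$ in $L$, and some positive power $\sigma^n$ lies in $G_L\subset G_F$. Since $V$ is a direct summand of $\rho|_{G_F}$, the operator $\sigma^n-1$ is invertible on $V$. Hence $V_{G_L}=0$.
\end{proof}

\begin{remark}\label{last}
Let $\ch(K)=0$ and $e=1$, and let $A$ be a semiabelian variety over $K$. Although $A(M)$ has no nonzero divisible element for almost all $\sigma$, the quotient $A(M)/A(M)_\tor$ is a $\Q$-vector space. Indeed, by Theorem~\ref{random}~(3), $\sigma-1$ is invertible on each $V_\ell(A)$, so it is surjective on $A(\Kb)_\tor$. Given $P\in A(M)$ and $Q$ with $nQ=P$, choose a torsion point $t$ with $(\sigma-1)t=(\sigma-1)Q$. Then $Q-t\in A(M)$, and $n(Q-t)$ equals $P$ modulo torsion. This locates $\Kb(\sigma)$ in~\cite[Table~1]{AT}.
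\end{remark}

\end{document}
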